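\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\operatorname{val}}

\title{\textbf{Approximating Linear Exchange Equilibria is CC-complete}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An equilibrium of a linear exchange (Arrow--Debreu) market can be computed in polynomial time, but the known algorithms are sequential. We determine the parallel complexity of this problem. Computing an equilibrium to inverse-polynomial accuracy is complete for the comparator circuit class CC, and so is equivalent to finding the man-optimal stable marriage. Computing an exact equilibrium is P-complete. Both hardness results hold when every agent owns one good and all utilities are $0$ or $1$. In contrast, the recent NC algorithm for bipartite matching gives an NC algorithm for linear Fisher markets at inverse-polynomial accuracy. Hence, unless $\mathrm{CC}\subseteq\mathrm{NC}$, exchange markets are strictly harder than Fisher markets in the parallel setting.
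\end{abstract}

\section{Introduction}\label{sec:intro}

The linear exchange market is one of the basic models of equilibrium theory~\cite{Gal76}. Agents bring divisible goods to the market, sell them, and spend the proceeds to maximize linear utility functions. An \emph{equilibrium} consists of prices at which all goods are sold out. In the special case of a \emph{Fisher market}, each agent comes with a fixed budget, so that incomes do not depend on prices.

The sequential complexity of both models is well understood. Fisher equilibria are described by the convex programs of Eisenberg and Gale~\cite{EG59} and Shmyrev~\cite{Shm09}, and Devanur, Papadimitriou, Saberi, and Vazirani~\cite{DPSV08} computed them by repeated maximum flow computations. For exchange markets, approximation schemes were given by Jain, Mahdian, and Saberi~\cite{JMS03} and by Garg and Kapoor~\cite{GK06}. Jain~\cite{Jai07} and Ye~\cite{Ye08} obtained exact polynomial-time algorithms by convex programming. Later, Duan and Mehlhorn~\cite{DM15} gave a combinatorial algorithm, and Garg and V\'egh~\cite{GV23} gave a strongly polynomial one. In this sense, the two models are now equally easy.

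Much less is known in the parallel setting, although a market is by nature a parallel system. A problem is in NC if it can be solved deterministically in polylogarithmic time by polynomially many processors. Price dynamics such as proportional response~\cite{BDX11} approximate a Fisher equilibrium in a number of rounds that is logarithmic in the size of the market but polynomial in $1/\eps$, where $\eps$ is the error. They do not give an NC algorithm when $\eps$ is inverse-polynomial. A natural obstacle at that accuracy was bipartite matching. It has recently been removed by Chatterjee, Ghosh, Gurjar, Raj, and Thierauf~\cite{CGGRT26}, who showed that bipartite matching is in NC (see also~\cite{KS26}). Since the combinatorial algorithms for both market models are built from flows, one may ask whether both are now in NC. To the best of our knowledge, neither such an algorithm nor a hardness result was known for exchange markets at this accuracy.

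The answer involves the class CC of Mayr and Subramanian~\cite{MS92}. It consists of the problems that reduce in logarithmic space to evaluating a circuit of comparator gates. Its complete problems include the lexicographically first maximal matching and the man-optimal stable marriage. We have $\mathrm{NL}\subseteq\mathrm{CC}\subseteq\mathrm{P}$. Cook, Filmus, and L\^e~\cite{CFL14} conjectured that CC and NC are incomparable, and gave oracle separations as evidence.

\paragraph{Contribution.}
We classify the equilibrium problem for linear markets. In an \emph{$\eps$-equilibrium}, agents buy only goods whose utility per unit of money is within a factor $1-\eps$ of the best, and the total imbalance is at most an $\eps$ fraction of the value of all goods (see Section~\ref{sec:prelim}). Our main theorem is the following.

\begin{theorem}\label{thm:main}
Computing an $\eps$-equilibrium of a linear exchange market, with $1/\eps$ given in unary, is CC-complete. It is CC-hard even if every agent owns exactly one good and all utilities are in $\{0,1\}$.
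\end{theorem}

Thus the problem is in NC if and only if stable marriage is, and it is P-hard if and only if stable marriage is.

For the upper bound, we cut money into tokens and goods into slots, and show that every stable matching between tokens and slots is an approximate equilibrium. Viewing an ascending auction as deferred acceptance goes back to Crawford and Knoer~\cite{CK81}, and auctions for exchange markets were developed in~\cite{GK06}. The difficulty is that a rising price creates new income. We model this by letting each token occupy a slot until a bid displaces it, which is similar to Fleiner's reduction of stable flows to stable allocations~\cite{Fle14}. As a result, the whole price adjustment process becomes a single stable matching instance.

For the lower bound, we have to sort two prices. An agent who buys the cheaper of two goods can only equalize their prices, and each such step halves the difference that encodes a bit. We avoid this loss by sending two streams of money past each other in opposite directions, as in a counter-current heat exchanger, and letting money cross in one direction only. With $N$ points of contact, the streams are sorted up to an error of $1/(N+1)$ times their difference.

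The same tools settle two neighbouring problems. An exact equilibrium of a market with $0/1$ utilities is P-complete to compute (Theorem~\ref{thm:exact}), while an $\eps$-equilibrium of a Fisher market can be computed in NC (Theorem~\ref{thm:fisher}). The latter is the only place where we use~\cite{CGGRT26}.

\paragraph{Organization.}
Section~\ref{sec:prelim} gives the definitions and the known results that we use. The two halves of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:other} treats exact equilibria and Fisher markets.

\section{Preliminaries and Notations}\label{sec:prelim}

For a positive integer $n$, let $[n]=\{1,\dots,n\}$. For a real number $c$, let $c_+=\max(c,0)$. For a vector $p$, let $|p|$ be its $L_1$ norm.

\subsection{Linear markets}

A \emph{linear exchange market} has agents $i\in[n]$ and goods $j\in[m]$, with one unit of each good. Agent $i$ owns a fraction $w_{ij}\ge0$ of good $j$, where $\sum_i w_{ij}=1$. The agent derives utility $u_{ij}\in\mathbb Z_{\ge0}$ from a unit of good $j$, and has positive utility for at least one good. Numbers are given in binary, and the fractions $w_{1j},\dots,w_{nj}$ are given over a common denominator. At prices $p\in\mathbb R^m_{>0}$, the income of agent $i$ is $I_i(p)=\sum_j w_{ij}p_j$.

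Let $f_{ij}\ge0$ denote the money that agent $i$ spends on good $j$. For $0\le\eps<1$, the pair $(p,f)$ is an \emph{$\eps$-equilibrium} if
\begin{align}
&f_{ij}>0\ \Longrightarrow\ \frac{u_{ij}}{p_j}\ge(1-\eps)\max_k\frac{u_{ik}}{p_k}\qquad\text{for all } i,j, \tag{E1}\label{E1}\\
&\sum_i\Bigl|I_i(p)-\sum_jf_{ij}\Bigr|+\sum_j\Bigl|p_j-\sum_if_{ij}\Bigr|\le\eps|p|. \tag{E2}\label{E2}
\end{align}
A $0$-equilibrium is called \emph{exact}. Both conditions are invariant under scaling $(p,f)$. In our algorithms, $\eps=1/q$ for an integer $q\ge2$ given in unary. A \emph{linear Fisher market} and its $\eps$-equilibria are defined in the same way, with a given positive integer budget $B_i$ in place of $I_i(p)$.

\begin{remark}
One could replace \eqref{E1} by the weaker requirement that each agent obtains at least $1-\eps$ times the best utility that the income $I_i(p)$ can buy. This does not affect Theorem~\ref{thm:main}. Let $b_i$ be the money that $i$ spends on goods violating \eqref{E1} with parameter $\sqrt\eps$. The weaker requirement gives $\sum_jf_{ij}-\sqrt\eps\,b_i\ge(1-\eps)I_i(p)$, so $\sum_ib_i\le2\sqrt\eps\,|p|$ by \eqref{E2}. For $\eps<1/25$, cancelling this spending leaves a $5\sqrt\eps$-equilibrium with the same prices.
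\end{remark}

A digraph in which every vertex has an outgoing arc defines a \emph{digraph market}. Each vertex $v$ is both a good and the agent who owns it, and $u_{vw}$ is $1$ if $v\to w$ is an arc and $0$ otherwise. If the digraph is strongly connected, then an exact equilibrium exists~\cite{Gal76} and can be found in polynomial time~\cite{Jai07,DM15}.

\subsection{Comparator circuits and matchings}

A \emph{comparator} is a gate that maps two bits $(x,y)$ to the two bits $(x\wedge y,\,x\vee y)$. A \emph{comparator circuit} is an acyclic circuit of comparators with given input bits, in which every \emph{wire} (an input or a gate output) feeds at most one gate input. A wire that feeds no gate is an \emph{output}. The bit on a wire $\alpha$ is denoted by $\val(\alpha)$. The problem CCV asks for the bit on a designated output, and CC is the class of languages that reduce to CCV in logarithmic space.

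We say that a search problem is \emph{in CC} if it is solved by constructing a comparator circuit in logarithmic space and then computing a solution, again in logarithmic space, from the instance and the outputs of the circuit. It is \emph{CC-hard} if an instance of CCV can be mapped in logarithmic space to an instance from any solution of which the answer can be read in logarithmic space. P-hardness is defined likewise.

Consider a bipartite multigraph in which each vertex has a strict preference order on its edges, and prefers any edge to being unmatched. A matching is \emph{stable} if no edge outside it is preferred by both endpoints to their current situation. The next lemma is due to Mayr and Subramanian~\cite{MS92,Sub94}. We include a proof because we need parallel edges.

\begin{lemma}\label{lem:stable}
Finding a stable matching in a bipartite multigraph is in CC.
\end{lemma}
\begin{proof}
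Introduce two bits $a_e,r_e$ for every edge $e\in E$, subject to the following equations. If $e$ is the first choice of its left endpoint, then $a_e=1$. Otherwise $a_e=a_{e'}\wedge r_{e'}$, where $e'$ is the preceding edge on that list. If $e$ is the first choice of its right endpoint, then $r_e=0$. Otherwise $r_e=a_{e''}\vee r_{e''}$, where $e''$ is the preceding edge on that list.

The system is monotone, so iterating it from the all-zero vector reaches a solution within $2|E|$ rounds. A round applies one comparator to each pair $(a_e,r_e)$, and each of the two results is used at most once in the next round. Hence the iteration is a comparator circuit, and it can be constructed in logarithmic space.

Given a solution, let $M=\{e: a_e=1,\ r_e=0\}$. After an edge of $M$, all $a$-bits on its left list are $0$ and all $r$-bits on its right list are $1$. So $M$ is a matching. Let $e\notin M$. If $a_e=0$, then the last edge with $a$-bit $1$ on its left list precedes $e$ and has $r$-bit $0$. If $r_e=1$, then the last edge with $r$-bit $0$ on its right list precedes $e$ and has $a$-bit $1$. In either case, an endpoint of $e$ prefers its edge of $M$ to $e$.
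\end{proof}

\begin{theorem}[\cite{CGGRT26}]\label{thm:matching}
A perfect matching in a bipartite graph can be detected and found in NC.
\end{theorem}

\begin{corollary}\label{cor:weighted}
A maximum-weight perfect matching in a bipartite graph with polynomially bounded integer weights can be found in NC.
\end{corollary}
\begin{proof}
Add a large number to all weights, so that they are positive and, if a perfect matching exists, every maximum-weight matching is perfect. Kao, Lam, Sung, and Ting~\cite{KLST01} showed that the maximum weight of a matching equals the maximum size of a matching in the bipartite graph obtained by replacing each edge $uv$ of weight $\omega$ by the edges $u^av^{\omega+1-a}$, $a\in[\omega]$. After padding, Theorem~\ref{thm:matching} computes this size. By deleting the endpoints of each edge in parallel, we find all edges that lie in some optimal matching. These edges are tight for every optimal dual solution, so any perfect matching formed by them is optimal.
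\end{proof}

\section{Finding an Approximate Equilibrium via Stable Matching}\label{sec:upper}

In this section, we prove the first half of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:upper}
Every linear exchange market has an $\eps$-equilibrium for every $\eps>0$. Finding one, with $q=1/\eps$ given in unary, is in CC.
\end{theorem}

We use the parameters
\[
Q=8nq,\qquad L=16qQ,\qquad U=8mqL .
\]
All prices will be integers between $L$ and $U$. For every $j\in[m]$ and $s\in[U]$, we create a \emph{token} $(j,s)$ and a \emph{slot} $(j,s)$. The token stands for the $s$th unit of money earned by selling good $j$. The slot stands for the $s$th unit of money spent on it.

We first divide the tokens among the agents. Let $W_{ij}=w_{1j}+\dots+w_{ij}$ and $W_{0j}=0$. If $s\equiv r\pmod Q$ with $r\in[Q]$, then the \emph{owner} of token $(j,s)$ is the agent $i$ with $\lfloor QW_{i-1,j}\rfloor<r\le\lfloor QW_{ij}\rfloor$.

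\begin{lemma}\label{lem:owners}
Let $j\in[m]$, let $P$ be an integer with $L\le P\le U$, and let $c_i$ be the number of tokens $(j,s)$ with $s\le P$ that agent $i$ owns. Then $\sum_i|c_i-w_{ij}P|\le\eps P/4$.
\end{lemma}
\begin{proof}
Write $P=aQ+b$ with $0\le b<Q$. In each of the $a$ full periods, the number of tokens of agent $i$ differs from $w_{ij}Q$ by less than $1$. The last $b$ tokens contribute at most $2b$ to the sum. So the sum is at most $nP/Q+2Q\le\eps P/8+\eps P/8$.
\end{proof}

Next, we define a bipartite multigraph $H$ between tokens and slots. Let $\theta_i=\max_ku_{ik}/U>0$. There are two kinds of edges.
\begin{itemize}
\item For $s>L$, a \emph{home edge} joins token $(j,s)$ to slot $(j,s)$.
\item Let $\tau$ be a token with owner $i$, let $k$ be a good, and let $\ell$ be an integer with $L\le\ell\le U$ and $u_{ik}/\ell\ge\theta_i$. For each $s\le\ell$, a \emph{bid} of \emph{level} $\ell$ and \emph{worth} $u_{ik}/\ell$ joins $\tau$ to slot $(k,s)$.
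\end{itemize}
A token ranks its home edge first, if it has one, and then its bids by decreasing worth. A slot ranks its bids by decreasing level, and its home edge last. Ties are broken by a fixed order on the edges.

\begin{algorithm}
\caption{Computing an $\eps$-equilibrium of a linear exchange market}\label{alg:main}
\begin{algorithmic}[1]
\State Construct $H$ and find a stable matching $M$ of $H$ by Lemma~\ref{lem:stable}.
\State For each good $j$, let $p_j$ be the highest level of a bid in $M$ on a slot of $j$, or $L$ if there is no such bid.
\State Let $f_{ij}$ be the number of tokens of agent $i$ that $M$ matches by a bid to a slot of $j$.
\State Output $(p,f)$.
\end{algorithmic}
\end{algorithm}

\paragraph{Proof of Correctness.}
Call a slot \emph{sold} if it is matched by a bid. Call a token \emph{active} if it is not matched by a home edge. Stability has the following two consequences.

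\begin{observation}\label{obs:stable}
\begin{enumerate}
\item[(a)] If a token prefers one of its bids, of level $\ell$, to its situation in $M$, then the slot of that bid is sold at level at least $\ell$.
\item[(b)] Every slot $(j,s)$ with $s>L$ is matched. It is sold if and only if token $(j,s)$ is active.
\end{enumerate}
\end{observation}

Part (a) holds because the slot must be matched by an edge that it prefers to the bid. Part (b) holds because the home edge is the first choice of its token.

\begin{claim}\label{cl:levels}
For each good $j$, every bid in $M$ on a slot of $j$ has level at least $p_j-1$. Every sold slot $(j,s)$ has $s\le p_j$. If $p_j>L$, then all slots $(j,s)$ with $s<p_j$ are sold.
\end{claim}
\begin{proof}
The second statement holds because a bid of level $\ell$ goes to a slot with $s\le\ell$. If $p_j=L$, the first is trivial. Let $p_j>L$, and take a token matched to a slot of $j$ at level $p_j$. For every $s\le p_j-1$, it also has a bid of level $p_j-1$ on slot $(j,s)$, and this bid has larger worth. By Observation~\ref{obs:stable}(a), all these slots are sold at level at least $p_j-1$. The slot $(j,p_j)$ can be sold only at level $p_j$.
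\end{proof}

We now verify \eqref{E1}. Let $f_{ij}>0$, and take a token of $i$ matched to a slot of $j$ by a bid of worth $v\ge\theta_i$. By Claim~\ref{cl:levels}, $v\le u_{ij}/(p_j-1)$. We show that $u_{ik}/(p_k+1)\le v$ for every good $k$. If $p_k=U$, this follows from $v\ge\theta_i$. If $p_k<U$ and the inequality fails, then the token has a bid of level $p_k+1$ on slot $(k,1)$ and prefers it. That slot is then sold at a level above $p_k$, which is impossible. Hence
\[
\frac{u_{ij}}{p_j}\ \ge\ \frac{p_j-1}{p_j}\cdot\frac{p_k}{p_k+1}\cdot\frac{u_{ik}}{p_k}\ \ge\ \Bigl(1-\frac1L\Bigr)^2\frac{u_{ik}}{p_k}\ \ge\ (1-\eps)\frac{u_{ik}}{p_k}.
\]

It remains to verify \eqref{E2}. There are as many tokens as slots, so the same number $d$ of each is unmatched.

\begin{claim}\label{cl:unmatched}
We have $d\le\eps|p|/8$.
\end{claim}
\begin{proof}
By Observation~\ref{obs:stable}(b), $d\le mL=\eps U/8$. Suppose that $d>0$, and let $i$ own an unmatched token. This token has a bid of level $U$ on a slot of a good $k$ that maximizes $u_{ik}$. By Observation~\ref{obs:stable}(a), $p_k=U$, and so $|p|\ge U$.
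\end{proof}

The number of sold slots of good $j$ is $\sum_if_{ij}$. If $p_j>L$, this number is $p_j$ or $p_j-1$ by Claim~\ref{cl:levels}. If $p_j=L$, it falls short of $p_j$ by the number of unmatched slots of $j$. Therefore
\[
\sum_j\Bigl|p_j-\sum_if_{ij}\Bigr|\le m+d .
\]
Let $a_i$ be the number of tokens $(j,s)$ with $s\le p_j$ that agent $i$ owns. Summing Lemma~\ref{lem:owners} over all goods gives $\sum_i|a_i-I_i(p)|\le\eps|p|/4$. By Observation~\ref{obs:stable}(b) and Claim~\ref{cl:levels}, the active tokens are exactly the tokens $(j,s)$ with $s\le p_j$, with at most one exception for each good. All but $d$ active tokens are matched by bids. Therefore
\[
\sum_i\Bigl|a_i-\sum_jf_{ij}\Bigr|\le m+d .
\]
Since $|p|\ge mL$, the left side of \eqref{E2} is at most
\[
\frac{\eps|p|}4+2m+2d\ \le\ \Bigl(\frac\eps4+\frac2L+\frac\eps4\Bigr)|p|\ \le\ \eps|p| .
\]

\paragraph{Space Complexity.}
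The multigraph $H$ has size polynomial in $n$, $m$, and $q$. Owners, edges, and preferences are determined by adding input numbers, multiplying them by integers at most $U$, and comparing the results. So $H$ can be constructed in logarithmic space. The vectors $p$ and $f$ are obtained from $M$ by taking maxima and counting. Together with Lemma~\ref{lem:stable}, this proves Theorem~\ref{thm:upper}.

\section{Simulating Comparator Circuits by Markets}\label{sec:lower}

In this section, we prove the second half of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
Given a comparator circuit, we can construct in logarithmic space a strongly connected digraph market with the following property. If it has $n$ vertices and $\eps\le1/(400n^3)$, then every output of the circuit can be read in logarithmic space from the prices of any $\eps$-equilibrium.
\end{theorem}

Fix an $\eps$-equilibrium $(p,f)$ of a digraph market, scaled so that $|p|=1$. By \eqref{E1}, money is spent only along arcs. By \eqref{E2}, every vertex $v$ satisfies
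\begin{equation}\label{eq:balance}
\Bigl|p_v-\sum_wf_{vw}\Bigr|\le\eps\qquad\text{and}\qquad\Bigl|p_v-\sum_wf_{wv}\Bigr|\le\eps .
\end{equation}
If $f_{vw}>0$ and $v\to w'$ is an arc, then \eqref{E1} gives $p_{w'}\ge(1-\eps)p_w$, and so
\begin{equation}\label{eq:cheap}
p_w\le p_{w'}+\eps .
\end{equation}

\begin{observation}\label{obs:split}
Suppose that $v$ is the only in-neighbour of each of its out-neighbours. Then their prices differ from each other by at most $\eps$.
\end{observation}

Indeed, an out-neighbour that receives money satisfies \eqref{eq:cheap}, and one that receives none has price at most $\eps$ by \eqref{eq:balance}.

We now define the gadget that replaces a gate. An \emph{exchanger of length $N$} has two \emph{entries} $a_0$ and $b_{N+1}$, further vertices $a_1,\dots,a_N$ and $b_1,\dots,b_N$, and the arcs
\[
a_{i-1}\to a_i,\qquad a_{i-1}\to b_i,\qquad b_{i+1}\to b_i\qquad(i\in[N]).
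\]
We call $a_N$ its \emph{low exit} and $b_1$ its \emph{high exit}. The rest of the digraph is attached only by arcs into the entries and arcs out of the exits.

\begin{lemma}\label{lem:exchanger}
Let $x,y,x',y'$ be the prices of $a_0,b_{N+1},a_N,b_1$, respectively, and let $\kappa=(x-y)_+/(N+1)$. Then
\[
\bigl|x'-(\min(x,y)+\kappa)\bigr|+\bigl|y'-(\max(x,y)-\kappa)\bigr|\le30N^2\eps .
\]
Moreover, each of $a_1,\dots,a_N,b_1,\dots,b_N$ has price at most $\max(x,y')+2N\eps$.
\end{lemma}
\begin{proof}
Let $A_i$ and $B_i$ be the prices of $a_i$ and $b_i$. Let $t_i\ge0$ be the money on the arc $a_{i-1}\to b_i$. By \eqref{eq:balance}, for $i\in[N]$,
\begin{equation}\label{eq:streams}
|A_i-(A_{i-1}-t_i)|\le2\eps\qquad\text{and}\qquad|B_i-(B_{i+1}+t_i)|\le2\eps .
\end{equation}
In particular, $A_i\le A_0+2N\eps$ and $B_i\le B_1+2N\eps$, which is the last statement of the lemma.

By \eqref{eq:streams}, the difference $A_i-B_{i+1}$ changes by at most $4\eps$ when $i$ increases by one. Let $c=A_0-B_1=x-y'$. Then $|A_i-B_{i+1}-c|\le4N\eps$ for $0\le i\le N$. It follows that
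\begin{equation}\label{eq:gap}
|x'-y-c|\le4N\eps\qquad\text{and}\qquad|(A_i-B_i)-(c-t_i)|\le(4N+2)\eps\quad(i\in[N]).
\end{equation}

\begin{claim}\label{cl:transfer}
For every $i\in[N]$, we have $|t_i-c_+|\le7N\eps$.
\end{claim}
\begin{proof}
If $t_i>0$, then $B_i\le A_i+\eps$ by \eqref{eq:cheap}, so $t_i\le c+(4N+3)\eps$ by \eqref{eq:gap}. Hence $t_i\le c_++7N\eps$ in all cases.

If the arc $a_{i-1}\to a_i$ carries money, then $A_i\le B_i+\eps$ by \eqref{eq:cheap}. If it does not, then $A_i\le\eps$ by \eqref{eq:balance}, and the same inequality holds. So $t_i\ge c-(4N+3)\eps$ by \eqref{eq:gap}. As $t_i\ge0$, we get $t_i\ge c_+-7N\eps$.
\end{proof}

Summing the first inequality of \eqref{eq:streams} over $i$ and using Claim~\ref{cl:transfer}, we get $|x'-(x-Nc_+)|\le9N^2\eps$. With the first inequality of \eqref{eq:gap}, this gives
\[
|c+Nc_+-(x-y)|\le13N^2\eps .
\]
The map $c\mapsto c+Nc_+$ is a bijection of $\mathbb R$ whose inverse is $1$-Lipschitz. The preimage of $x-y$ is $c^*=x-y$ if $x\le y$, and $c^*=(x-y)/(N+1)$ otherwise. So $|c-c^*|\le13N^2\eps$. Since $y'=x-c$ and $|x'-y-c|\le4N\eps$, we obtain
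\[
|x'-(y+c^*)|+|y'-(x-c^*)|\le30N^2\eps .
\]
In both cases, $y+c^*=\min(x,y)+\kappa$ and $x-c^*=\max(x,y)-\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let the circuit have $k$ inputs and $g\ge1$ gates, and put $N=20g$. The digraph has one vertex for each wire, which we denote by the same symbol. It is completed as follows.
\begin{itemize}
\item There is a \emph{hub} $h$. For each input $\alpha$, there are $1+\val(\alpha)$ \emph{unit vertices} $z$, each with the two arcs $h\to z\to\alpha$.
\item Each gate is replaced by an exchanger of length $N$. Its entries are the two wires that feed the gate. Its low exit is the $\wedge$-wire of the gate, and its high exit is the $\vee$-wire.
\item Each output has an arc to $h$.
\end{itemize}
Every wire feeds at most one gate, so all exchangers are attached as required. Every vertex lies on a cycle through $h$, so the digraph is strongly connected. Its number of vertices $n$ is at least $k$ and at least $2gN$. Put $\eta=10n^2\eps$. Then
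\[
(5k+30gN^2)\eps\le\eta\le\frac1{40n}.
\]

Let $\rho$ be the least price of a unit vertex. We show that the price of each wire $\alpha$ is close to $(1+\val(\alpha))\rho$. Process the gates in topological order. Call a wire \emph{live} if it is an input or comes from a processed gate, and does not feed a processed gate. Let
\[
\Delta=\sum_{\alpha\text{ live}}\bigl|p_\alpha-(1+\val(\alpha))\rho\bigr| .
\]

\begin{claim}\label{cl:error}
At every stage, $\Delta\le0.11\rho+1.11\eta$.
\end{claim}
\begin{proof}
By Observation~\ref{obs:split}, every unit vertex has price in $[\rho,\rho+\eps]$. By \eqref{eq:balance}, each input then contributes at most $5\eps$, so initially $\Delta\le5k\eps$.

Consider the next gate, and let $x,y$ be the prices of its entries. Then $|x-y|\le\rho+\Delta$. The map $(x,y)\mapsto(\min(x,y),\max(x,y))$ does not increase $L_1$ distances, and it acts as a comparator on $\{\rho,2\rho\}^2$. By Lemma~\ref{lem:exchanger}, the new error $\Delta'$ satisfies
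\[
\rho+\Delta'\le\Bigl(1+\frac2{N+1}\Bigr)(\rho+\Delta)+30N^2\eps .
\]
Since $(1+2/(N+1))^g\le e^{1/10}<1.11$, we have $\rho+\Delta\le1.11(\rho+\eta)$ throughout.
\end{proof}

To finish, we need a lower bound on $\rho$. Every wire is live at some stage, so its price is at most $2.11\rho+1.11\eta$. By the last statement of Lemma~\ref{lem:exchanger}, every vertex other than $h$ has price at most $3(\rho+\eta)$. By \eqref{eq:balance} applied to $h$ and to the unit vertices, $p_h\le n(\rho+2\eps)+\eps\le n(\rho+\eta)$. Hence
\[
1=|p|\le4n(\rho+\eta),
\]
which gives $\rho\ge9/(40n)\ge9\eta$. Claim~\ref{cl:error} now yields $\Delta<\rho/4$. Thus an output $\alpha$ has $\val(\alpha)=1$ if and only if $p_\alpha>3\rho/2$. This test does not depend on the scaling of $p$, and both the test and the construction need only logarithmic space.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove Theorem~\ref{thm:main}.

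\section{Exact Equilibria and Fisher Markets}\label{sec:other}

In this section, we show that the complexity changes if we remove the error, and also if we fix the incomes. Without error, we can afford to divide a signal among many gates, as in the P-completeness proof for maximum flow by Goldschlager, Shaw, and Staples~\cite{GSS82}. No large numbers are needed in the input, because the market generates exponentially small prices by itself.

\begin{theorem}\label{thm:exact}
Computing an exact equilibrium of a strongly connected digraph market is P-complete.
\end{theorem}
\begin{proof}
The problem is solvable in polynomial time~\cite{Jai07,DM15}. For hardness, we evaluate a layered monotone circuit in which all gates of a layer have the same type and take their two inputs from the previous layer. This problem is P-complete~\cite[Appendix~A.1]{GHR95}. Add to each layer two nodes $\mathbf 0$ and $\mathbf 1$ with the corresponding constant values. In the input layer they are inputs, and in later layers they are gates that read the same constant twice. Let $F$ be four times the maximum number of nodes in a layer.

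The hub $h$, the unit vertices, and the input vertices are as in Theorem~\ref{thm:lower}. The vertex of each node has arcs to $F$ new vertices, its \emph{copies}. For each gate, create two vertices $X$ and $Y$. The vertex $X$ receives an arc from a copy of each of the two inputs of the gate. The vertex $Y$ receives an arc from a copy of each of the nodes $\mathbf 0$ and $\mathbf 1$ of the previous layer. No copy is used twice, which is possible by the choice of $F$. Now attach an exchanger of length $1$.
\begin{itemize}
\item For an $\wedge$-gate, take $(a_0,b_2)=(X,Y)$, and let the high exit be the vertex of the gate.
\item For an $\vee$-gate, take $(a_0,b_2)=(Y,X)$, and let the low exit be the vertex of the gate.
\end{itemize}
The other exit and all unused copies get an arc to $h$. The digraph is strongly connected and can be constructed in logarithmic space.

Fix an exact equilibrium. We show by induction that for each layer there are numbers $r$ and $\delta>0$ such that every node $\alpha$ of the layer has price $r+\delta\val(\alpha)$. For the input layer, take $r=\delta=\rho$. Assume the statement for some layer. By Observation~\ref{obs:split} and \eqref{eq:balance}, each copy has $1/F$ times the price of its node. So for a gate of the next layer with input bits $b$ and $b'$,
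\[
p_Y=\frac{2r+\delta}F\qquad\text{and}\qquad p_X=p_Y+\frac\delta F\,(b+b'-1).
\]
Apply Lemma~\ref{lem:exchanger} with $N=1$ and $\eps=0$. The price of an $\wedge$-gate is
\[
\max\Bigl(p_Y,\frac{p_X+p_Y}2\Bigr)=p_Y+\frac\delta{2F}\,(b\wedge b'),
\]
and the price of an $\vee$-gate is
\[
\min\Bigl(p_Y,\frac{p_X+p_Y}2\Bigr)=p_Y-\frac\delta{2F}+\frac\delta{2F}\,(b\vee b').
\]
All gates of the layer have the same type, so the induction step follows. The circuit outputs $1$ if and only if its output gate is more expensive than the node $\mathbf 0$ of the same layer.
\end{proof}

When incomes are fixed, the stable matching of Section~\ref{sec:upper} can be replaced by a maximum-weight matching. The objective below is a discrete form of Shmyrev's convex program~\cite{Shm09}.

\begin{theorem}\label{thm:fisher}
An $\eps$-equilibrium of a linear Fisher market, with $q=1/\eps$ given in unary, can be computed in NC.
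\end{theorem}
\begin{proof}
Put $L=2q$, $R=4q$, and $T=(q+1)(n+mL)$. Change the unit of money so that $\sum_iB_i=T$, and give agent $i$ exactly $\lfloor B_i\rfloor$ tokens. Create a slot $(j,s)$ for each good $j$ and each $s\in[T]$. For a positive integer $x$, let $\lambda(x)=\lfloor R\log_2x\rfloor$. This is one less than the bit length of $x^R$, so it is computable in NC. If $u_{ij}>0$, join each token of $i$ to each slot $(j,s)$ by an edge of weight
\[
\lambda(u_{ij})-\lambda(L+s).
\]
There are at most $T$ tokens, so they can all be matched. The weights are polynomially bounded. After adding dummy tokens joined to all slots with weight $0$, Corollary~\ref{cor:weighted} gives a maximum-weight matching among those that cover all tokens. Let $f_{ij}$ be the number of tokens of $i$ matched to slots of $j$, let $n_j=\sum_if_{ij}$, and let $p_j=L+n_j$.

Since $\lambda$ is non-decreasing, moving the tokens of each good $j$ to its first $n_j$ slots, in any order, keeps the matching optimal. Let $f_{ij}>0$, and let $k\ne j$ be a good with $u_{ik}>0$. We may assume that a token of $i$ is in slot $(j,n_j)$. Moving it to the free slot $(k,n_k+1)$ does not increase the weight, so
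\[
\lambda(u_{ij})-\lambda(p_j)\ge\lambda(u_{ik})-\lambda(p_k+1).
\]
This gives \eqref{E1}, because
\[
\frac{u_{ij}}{p_j}\ge2^{-2/R}\frac{u_{ik}}{p_k+1}\ge\Bigl(1-\frac2R\Bigr)\Bigl(1-\frac1L\Bigr)\frac{u_{ik}}{p_k}\ge(1-\eps)\frac{u_{ik}}{p_k}.
\]
Finally, the left side of \eqref{E2} is at most $n+mL$, while $|p|\ge T-n\ge q(n+mL)$.
\end{proof}

\begin{corollary}
Unless $\mathrm{CC}\subseteq\mathrm{NC}$, computing $\eps$-equilibria of linear exchange markets is not in NC, and it has no NC Turing reduction to computing $\eps$-equilibria of linear Fisher markets. Here $1/\eps$ is given in unary in both problems.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:lower} and~\ref{thm:fisher}.
\end{proof}

\section{Conclusion}

We showed that approximating a linear exchange equilibrium to inverse-polynomial accuracy is equivalent to stable marriage. The exact problem is P-complete, and the approximate problem for Fisher markets is in NC. The resulting separations rest on the conjectured separations between these classes, which remain open. Our exchanger uses the fact that a linear agent switches abruptly from one good to another. It would be interesting to know whether CC-hardness persists for smooth gross substitutes utilities, such as CES utilities with a fixed elasticity.

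\end{document}
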